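\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\theoremstyle{remark}
\newtheorem{introrem}[introthm]{Remark}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\cF{\mathscr F}
\def\cY{\mathscr Y}
\def\cK{\mathscr K}
\def\cU{\mathscr U}
\def\cR{\mathscr R}
\def\fn{\mathfrak n}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\eps{\varepsilon}
\DeclareMathOperator{\Opp}{Opp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}

\title[Regularity of stationary measures and currents]{Pluripotential regularity of stationary measures\\ and currents on flag manifolds}
\author{Claude}
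\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Furstenberg measure of a Zariski dense proximal random walk on a complex semisimple Lie group, with a finite exponential moment, is a Monge--Amp\`ere measure with H\"older continuous potential on the flag manifold. The same holds for Gibbs measures of Anosov subgroups and for self-affine measures, unless they are carried by a proper algebraic subvariety. In particular, these limit sets are not pluripolar, however small their dimension. For full flags, we deduce that Gibbs currents of all bidegrees have H\"older continuous super-potentials and can be intersected, and that all positive closed currents equidistribute at a uniform exponential rate. For random walks, the group need not be Anosov or even discrete.
\end{abstract}

\maketitle

\section*{Introduction}

The Green current $T$ of a holomorphic endomorphism of $\P^m$ of degree at least $2$ has H\"older continuous potentials, and the measure of maximal entropy is the Monge--Amp\`ere measure $T^m$. A large part of higher dimensional holomorphic dynamics rests on this regularity. It implies that the small Julia set is not pluripolar and that quasi-plurisubharmonic functions are exponentially integrable \cite{DNS}. Its counterpart for the currents $T^q$ is the H\"older continuity of super-potentials, which allows one to intersect them with arbitrary positive closed currents \cite{DS09}.

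Dang, Kapovich, Lyubich and Zhao \cite{DKLZ} have extended Sullivan's dictionary to higher dimension. For a Borel--Anosov subgroup of a complex semisimple group, the role of $T^q$ is played by \emph{Gibbs currents}, which are averages of Schubert cycles over the limit set. They show that Patterson--Sullivan averages of generic subvarieties and of smooth closed forms converge to these currents. No speed is obtained for these averages, and wedge products are constructed only when all factors but one have bidegree $(1,1)$ and satisfy an integrability condition \cite[Chapter 8]{DKLZ}. In this paper we establish the regularity theory on the group side of the dictionary, for Anosov subgroups and also for random walks on Zariski dense subgroups.

Let $G$ be a connected complex semisimple Lie group, $P<G$ a parabolic subgroup and $\cF=G/P$ the flag manifold, of dimension $m$, with a K\"ahler form $\omega$. We abbreviate ``plurisubharmonic'' to ``psh'', and $\|g\|$ is the norm of $\Ad g$. A probability measure $\nu$ on $\cF$ has a \emph{H\"older continuous super-potential} if there are $C,\alpha>0$ such that
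\begin{equation}\label{eq:holder}
\int |v-v'|\,d\nu\leqslant C\max\big(\|v-v'\|_{L^1},\|v-v'\|^\alpha_{L^1}\big)
\end{equation}
for all $\omega$-psh functions $v,v'$; the $L^1$-norm refers to $\omega^m$. By Dinh and Nguy\^en \cite[Theorem 1.1 and \S3]{DN}, this holds if and only if $\nu$ is proportional to $(\omega+dd^c\psi)^m$ for a H\"older continuous $\omega$-psh function $\psi$. It implies that, for some $C,\alpha>0$,
\begin{equation}\label{eq:moderate}
\nu\{v\leqslant \max v-t\}\leqslant Ce^{-\alpha t}\qquad (v \text{ $\omega$-psh},\ t>0).
\end{equation}

We consider three classes of measures.
\begin{itemize}
\item[(F)] \emph{Furstenberg measures.} Let $\mu$ be a probability measure on $G$ with $\int\|g\|^\tau d\mu<\infty$ for some $\tau>0$. Assume that the semigroup generated by $\supp\mu$ is Zariski dense over $\C$ and \emph{proximal}, i.e. contains an element with an attracting fixed point in $\cF$. Then $\nu$ is the unique $\mu$-stationary probability measure on $\cF$.
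\item[(G)] \emph{Gibbs measures.} Let $\Ga<G$ be a nonelementary $P$-Anosov subgroup whose limit set $\Lambda\subset\cF$ lies in no proper algebraic subvariety. Let $\beta$ be a hyperbolic length function on $\Ga$ in the sense of \cite{DKLZ}, e.g. a word length, with critical exponent $s_0$. Then $\nu$ is a Patterson--Sullivan measure of $\beta$, transported to $\Lambda$.
\item[(S)] \emph{Self-affine measures.} Here $\cF=\P^m$ and $\nu=\sum p_i(g_i)_*\nu$ is the probability measure on $\C^m$ defined by finitely many invertible affine contractions $g_i$ and a positive probability vector $(p_i)$. We assume that $\supp\nu$ lies in no algebraic hypersurface.
\end{itemize}
Proximality in (F) is automatic if the semigroup is Zariski dense in $G$ regarded as a real group, or in a split real form of $G$, see \cite{BQ}. Our main result is:

\begin{introthm}\label{thm:main}
Every measure of class (F), (G) or (S) has a H\"older continuous super-potential. Thus, it is a Monge--Amp\`ere measure with H\"older continuous potential, and it gives no mass to pluripolar sets.
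\end{introthm}

\begin{introcor}\label{cor:main}
1. The limit set in $\cF$ of a Zariski dense proximal subgroup of $G$ is not pluripolar. The limit set of an Anosov subgroup, or a self-affine set, is pluripolar if and only if it lies in a proper algebraic subvariety.

2. Let $\nu$ be as in Theorem \ref{thm:main} and let $\mathcal L$ be an ample Hermitian line bundle on $\cF$. There are $C,\alpha>0$ such that for \emph{every} $d\geqslant1$, every nonzero $s\in H^0(\cF,\mathcal L^d)$ and every $\eps>0$,
$$\nu\{|s|\leqslant\eps\max|s|\}\leqslant C\eps^{\alpha/d}.$$
\end{introcor}

\begin{introrem}
For $m=1$, \eqref{eq:holder} amounts to a power bound on the measure of discs. Case (F) is then a theorem of Guivarc'h \cite{Gu}; see \cite{DKW} for a treatment by super-potentials. In higher dimension, Guivarc'h's theorem gives Part 2 of the corollary for each fixed $d$, with no control of the constants as $d$ grows. It is this control that governs pluripolarity. Kim and Oh \cite{KO} proved that Patterson--Sullivan measures of Zariski dense Anosov groups vanish on subvarieties. Criteria for \eqref{eq:holder} such as Hiep's bound $\nu(B(x,r))\leqslant Cr^{2m-2+\alpha}$ \cite{Hi}, or the large entropy condition under which Bianchi and He \cite{BH} obtain it on large sets for endomorphisms, require the measure to be thick. Theorem \ref{thm:main} involves no assumption on dimension, entropy, conformality or separation.
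\end{introrem}

We now take $P=B$, a Borel subgroup, and turn to currents on an arbitrary flag manifold $Y$ of $G$. We write $\|T\|$ for the mass of a positive closed current and
$$\dist(T,T')=\sup\{|\langle T-T',\varphi\rangle|:\|\varphi\|_{C^2}\leqslant1\}.$$
Let $Y_w(\xi)\subset Y$ be the Schubert varieties based at $\xi\in G/B$. The class of $T$ is a nonnegative combination of Schubert classes, with coefficients $a_w$. Set
$$\Sigma_T(\xi)=\sum_w a_w[Y_w(\xi)],\qquad T_\nu=\int\Sigma_T(\xi)\,d\nu(\xi).$$
In case (G), $T_\nu$ is the Gibbs current of \cite{DKLZ}; we keep the name in case (F). Let $\mu_n=\mu^{*n}$ in case (F). In case (G), let $\mu_n$ be the uniform probability measure on the annulus $A_n=\{\ga:n-D<\beta(\ga)\leqslant n\}$, for a fixed large $D$.

\begin{introthm}\label{thm:equi}
Let $\nu$ be of class (F) or (G) on $G/B$. There are $C,c>0$ such that any two cohomologous positive closed currents $T,T'$ on $Y$, of any bidegree, satisfy
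\begin{equation}\label{eq:sync}
\int\dist(g_*T,g_*T')\,d\mu_n(g)\leqslant Ce^{-cn}\|T\|.
\end{equation}
In case (F), $T_\nu$ is the unique $\mu$-stationary positive closed current in its cohomology class, and
$$\dist\Big(\int g_*T\,d\mu^{*n}(g),\,T_\nu\Big)\leqslant Ce^{-cn}\|T\|.$$
In case (G), for all $\xi\in G/B$ and all $s\geqslant s_0-c/2$,
$$\sum_{\ga\in\Ga}e^{-s\beta(\ga)}\dist\big(\ga_*T,\Sigma_T(\ga\xi)\big)\leqslant C\|T\|.$$
\end{introthm}

There is no exceptional set, and the constants do not depend on $T$. For instance, the estimates apply to all subvarieties at once, with an error linear in the degree.

\begin{introthm}\label{thm:wedge}
Let $\nu_1,\dots,\nu_j$ be measures of class (F) or (G) on $G/B$, and let $T_i=\int[Y_{w_i}(\xi)]\,d\nu_i(\xi)$, of arbitrary bidegrees. Then each $T_i$, as well as $T_1\wedge\dots\wedge T_j$, has a H\"older continuous super-potential. The product $T_1\wedge\dots\wedge T_j\wedge S$ is defined for every positive closed current $S$ and is continuous in $S$. For every irreducible subvariety $Z\subset Y$,
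$$T_1\wedge\dots\wedge T_j\wedge[Z]=\int\big[Y_{w_1}(\xi_1)\cap\dots\cap Y_{w_j}(\xi_j)\cap Z\big]\,d\nu_1(\xi_1)\cdots d\nu_j(\xi_j).$$
\end{introthm}

\medskip\noindent
{\bf Idea of the proofs.} The maximum of a psh function on a polydisc is a convex function of the logarithm of the radius. To prove \eqref{eq:holder}, we show that its slope at radius $r$ has $\nu$-average $O(r^\alpha)$. A long random element of $G$ turns a polydisc into a tiny and very eccentric one. By convexity, the eccentricity costs only the ratio of the \emph{logarithms} of the axes, and this ratio is bounded with high probability. On the other hand, Siu's theorem shows that the slope at a small scale is as small as we wish, except near an algebraic subvariety. Hence a suitably weighted slope is contracted on average (Proposition \ref{prop:contraction}). The argument uses compactness and gives no explicit exponent.

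The slopes are those which define Kiselman's directional Lelong numbers \cite{Ki}. The idea that a doubling index should drop on most small pieces comes from the work of Logunov and Malinnikova \cite{LM}, and the averaged contraction inequality is in the style of Eskin and Margulis \cite{EM}. Lelong numbers are a familiar tool in equidistribution, see e.g. \cite{FJ}.

For Theorem \ref{thm:equi}, we observe that the integrand in \eqref{eq:sync} is essentially a difference of psh functions of the repelling flag of $g$. It is small on average for the Lebesgue measure, hence also for the stationary measure.

\medskip\noindent
{\bf Organization of the paper.} Section \ref{sec:psh} contains three lemmas on slopes. In Section \ref{sec:admissible} we isolate the properties shared by the three classes of measures. Theorems \ref{thm:main}, \ref{thm:equi} and \ref{thm:wedge} are proved in Sections \ref{sec:regularity}, \ref{sec:equi} and \ref{sec:wedge}. Section \ref{sec:examples} gives examples.

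Positivity of currents is understood in the strong sense, and we refer to \cite{De} for standard pluripotential theory. The letters $C,A,c,\alpha$ denote positive constants which may change from line to line.

\section{Plurisubharmonic functions on open Schubert cells}\label{sec:psh}

\subsection{Setup}

Fix a maximal compact subgroup $K<G$ and the opposite parabolic subgroup $P^-$ for which $L=P\cap P^-$ is stable under the Cartan involution. The Killing form and $K$ define a Hermitian norm on the Lie algebra of $G$, and $\|g\|=\|g^{-1}\|\geqslant1$. Let $o\in\cF$ and $o^-\in\cF^-=G/P^-$ be the base points.

Choose an irreducible representation $V$ with a $K$-invariant Hermitian norm, in which $P$ is the stabilizer of the line through a unit highest weight vector $v_0$. Then $\cF\subset\P(V)$ and $\cF^-\subset\P(V^*)$. Since \eqref{eq:holder} does not depend on the K\"ahler form, we let $\omega$ be the Fubini--Study form, with local potential $\log\|\cdot\|$. For $\xi=[v]\in\cF$ and $\eta=[v^*]\in\cF^-$ set
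$$\delta(\xi,\eta)=\frac{|\langle v,v^*\rangle|}{\|v\|\,\|v^*\|}.$$
The open Schubert cell $\Opp(\eta)$ is the set $\{\delta(\cdot,\eta)>0\}$.

We identify the unipotent radical $N$ of $P^-$ with $\Opp(o^-)$ via $x\mapsto xo$. Its Lie algebra has the usual grading $\fn=\fn_1\oplus\dots\oplus\fn_\ell$, which is orthogonal and $L$-invariant. For $x=\exp(\sum X_j)$, $X_j\in\fn_j$, and $z\in\C$, put
$$|x|=\max_j\|X_j\|^{1/j},\qquad D_r=\{|x|\leqslant r\},\qquad \Delta_zx=\exp\Big(\sum z^jX_j\Big).$$
The maps $\Delta_z$, $z\ne0$, are automorphisms of $N$, and $|\Delta_zx|=|z||x|$. Hence there is $Q\geqslant1$ with $|xy|\leqslant Q\max(|x|,|y|)$. Also $|x^{-1}|=|x|$. The coordinates $X_j$ are regular functions on the affine variety $Nv_0$, and $\delta(x,o^-)=\|xv_0\|^{-1}$. Therefore
\begin{equation}\label{eq:proper}
1+|x|\leqslant C\,\delta(x,o^-)^{-A}.
\end{equation}

\subsection{Slopes}

For a psh function $u\not\equiv-\infty$ on $N$, set
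$$M_u(x,r)=\max_{xD_r}u.$$
The function $z\mapsto\max_{y\in D_1}u(x\Delta_zy)$ is subharmonic and radial. Thus $M_u(x,r)$ is a convex nondecreasing function of $\log r$, and it tends to $u(x)$ as $r\to0$. The \emph{slope} $\sigma_u(x,r)$ is its right derivative with respect to $\log r$. For $r<r'$,
\begin{equation}\label{eq:chord}
0\leqslant\sigma_u(x,r)\leqslant\frac{M_u(x,r')-M_u(x,r)}{\log(r'/r)}\leqslant\sigma_u(x,r').
\end{equation}
The Haar measure on $D_r$ is invariant under $\Delta_z$ for $|z|=1$, so $u(x)$ is at most the mean of $u$ on $xD_r$. We write $1$ for the neutral element of $N$.

\begin{lem}[Change of center]\label{lem:center}
Let $C_1=eQ^2$. If $|x^{-1}y|\leqslant r$, then $\sigma_u(y,r)\leqslant C_1\sigma_u(x,C_1r)$.
\end{lem}

\begin{proof}
We have $xD_r\subset yD_{Qr}$ and $yD_{eQr}\subset xD_{C_1r}$. By \eqref{eq:chord},
\begin{align*}
\sigma_u(y,r)&\leqslant M_u(y,eQr)-M_u(y,Qr)\\
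&\leqslant M_u(x,C_1r)-M_u(x,r)\leqslant(\log C_1)\,\sigma_u(x,C_1r).\qedhere
\end{align*}
\end{proof}

An element $al\in P^-$, with $a\in N$ and $l\in L$, acts on $N$ by $\Phi(y)=a\,lyl^{-1}$. Set
$$\lambda(l)=\max_j\|\Ad l|_{\fn_j}\|^{1/j},\qquad\kappa(l)=\log\big(\lambda(l)\lambda(l^{-1})\big)\geqslant0.$$

\begin{lem}[Change of shape]\label{lem:shape}
Let $u'=u\circ\Phi$ and $x=\Phi(x')$. For all $r,t>0$,
\begin{align*}
\sigma_{u'}(x',r)&\leqslant\big(1+\kappa(l)/t\big)\,\sigma_u\big(x,e^t\lambda(l)r\big),\\
\sigma_{u}(x,r)&\leqslant\big(1+\kappa(l)/t\big)\,\sigma_{u'}\big(x',e^t\lambda(l^{-1})r\big).
\end{align*}
\end{lem}

\begin{proof}
For every $\rho>0$ we have $xD_{\rho/\lambda(l^{-1})}\subset\Phi(x'D_\rho)\subset xD_{\lambda(l)\rho}$. Hence
\begin{align*}
t\,\sigma_{u'}(x',r)&\leqslant M_{u'}(x',e^tr)-M_{u'}(x',r)\\
&\leqslant M_u\big(x,e^t\lambda(l)r\big)-M_u\big(x,r/\lambda(l^{-1})\big)\\
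&\leqslant(t+\kappa(l))\,\sigma_u\big(x,e^t\lambda(l)r\big).
\end{align*}
The second inequality is the first one for $\Phi^{-1}$.
\end{proof}

Let $\nu$ be a probability measure on $\cF$ giving no mass to proper algebraic subvarieties. For $k\in K$, we regard $\nu_k=k_*\nu$ as a probability measure on $N$.

\begin{lem}[Small slopes]\label{lem:siu}
For every $\eps>0$ there are $r\leqslant1\leqslant R$ such that, for every $k\in K$ and every psh function $u$ on $N$ with $\sigma_u(1,R)\leqslant1$,
$$\nu_k\{x:\sigma_u(x,r)>\eps\}<\eps.$$
\end{lem}

\begin{proof}
Otherwise, there are counterexamples $(k_j,u_j)$ for $r=1/j$ and $R=j$. Normalize $M_{u_j}(1,1)=0$, so that $u_j\leqslant\log^+|x|$ on $D_j$. After extraction, $k_j\to k$ and $u_j$ converges in $L^1_{loc}$ to a psh function $u\not\equiv-\infty$ with $u\leqslant\log^+|x|$.

In exponential coordinates $u$ has logarithmic growth, so $dd^cu$ extends to a positive closed current on the projective compactification of $\fn$. By the theorems of Siu \cite{Siu} and Chow, the set $E$ of points where the Lelong number of $u$ is at least $\eps/(2\ell)$ is a proper algebraic subset of $N$. Thus $\nu_k(E)=0$.

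Put $S_u(x,r)=M_u(x,er)-M_u(x,r)$. If $x_j\to x$ and $r'<r<r''$, then $xD_{r'}\subset x_jD_r\subset xD_{r''}$ for large $j$. Hartogs' lemma, the $L^1_{loc}$ convergence and the continuity of $M_u(x,\cdot)$ then give $M_{u_j}(x_j,r)\to M_u(x,r)$. It follows that $S_u(\cdot,r)$ is continuous and is the locally uniform limit of $S_{u_j}(\cdot,r)$.

As $r\downarrow0$, $S_u(x,r)$ decreases to $\lim M_u(x,r)/\log r$. This limit is at most $\ell$ times the Lelong number of $u$ at $x$, because $D_r$ contains the Euclidean ball of radius $r^\ell$. Choose $\rho$ such that the interior of $D_\rho$ has $\nu_k$-measure greater than $1-\eps/2$. The compact sets
$$E_r=\{x\in D_\rho:S_u(x,r)\geqslant\eps/2\}$$
decrease to a subset of $E$. Fix $r$ with $\nu_k(E_r)<\eps/2$. For large $j$ we get $\nu_{k_j}(D_\rho\setminus E_r)>1-\eps$, and $\sigma_{u_j}(x,1/j)\leqslant S_{u_j}(x,r)\leqslant\eps$ on $D_\rho\setminus E_r$. This is a contradiction.
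\end{proof}

\section{Stationary measures and Gibbs measures}\label{sec:admissible}

\subsection{Admissible measures}

\begin{defi}
A probability measure $\nu$ on $\cF$ is \emph{admissible} for a sequence $(\mu_n)_{n\geqslant1}$ of probability measures on $G$ if the following holds. There is a set $\cY\subset\cF^-$ such that $g^{-1}\cY\subset\cY$ for $\mu_n$-a.e. $g$, and the cells $\Opp(\eta)$, $\eta\in\cY$, cover $\supp\nu$. Moreover, there are $C_0>1$, $c_0>0$ and $\tau\in(0,1]$ such that, for all $n$ and all $\eta\in\cY$:
\begin{itemize}
\item[(A1)] $C_0^{-1}\nu\leqslant\mu_n*\nu\leqslant C_0\nu$;
\item[(A2)] $\nu$ gives no mass to proper algebraic subvarieties;
\item[(A3)] $\int\|g\|^\tau d\mu_n\leqslant e^{C_0n}$ and $\int\|Dg^{-1}(\eta)\|^\tau d\mu_n\leqslant C_0e^{-c_0n}$;
\item[(A4)] $\int\delta(\xi,\eta)^{-\tau}d\nu(\xi)\leqslant C_0$.
\end{itemize}
Here $Dg^{-1}(\eta)$ is the derivative at $\eta$ of the action of $g^{-1}$ on $\cF^-$.
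\end{defi}

By Jensen's inequality, $\tau$ can always be decreased. We will check (A2) using:

\begin{lem}\label{lem:zoom}
Assume that $\supp\nu$ lies in no proper subvariety, and that $\sup_{g\in G}\nu(g^{-1}E)=1$ for every Borel set $E$ with $\nu(E)>0$. Then (A2) holds.
\end{lem}

\begin{proof}
Suppose that $\nu\{s=0\}>0$ for a nonzero section $s$ of some $\mathcal O_\cF(d)$. Choose $g_j$ with $\nu\{g_j^*s=0\}\to1$. After normalization and extraction, $g_j^*s$ converges to a nonzero section, whose zero set has full measure. This is a contradiction.
\end{proof}

\subsection{The three classes}

\begin{prop}\label{prop:admissible}
Measures of class (F), (G) and (S) are admissible. In cases (F) and (G) one can use the measures $\mu_n$ of the introduction.
\end{prop}

\begin{proof}
\emph{Case (F).} Take $\cY=\cF^-$. Condition (A1) and the first half of (A3) are clear. The semigroup acts strongly irreducibly and proximally on $V$, and the inverse semigroup acts in the same way on $V^*$. We use three classical theorems, for which we refer to \cite[Chapters 4, 13 and 14]{BQ}.

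First, by Guivarc'h \cite{Gu}, (A4) holds for small $\tau$. Second, by Le Page \cite{LP}, for small $\tau$,
$$\sup_{\eta\ne\eta'}\int\Big(\frac{d(g^{-1}\eta,g^{-1}\eta')}{d(\eta,\eta')}\Big)^\tau d\mu^{*n}(g)\leqslant Ce^{-cn}.$$
Letting $\eta'$ tend to $\eta$ along the vectors of an orthonormal basis gives the second half of (A3). Third, by Furstenberg, if $g_1,g_2,\dots$ are independent with law $\mu$, then $(g_1\cdots g_n)_*\nu$ converges almost surely to the Dirac mass at a point $\xi$ of law $\nu$. The conditional probability of $\{\xi\in E\}$ given $g_1,\dots,g_n$ is $\nu((g_1\cdots g_n)^{-1}E)$, and it tends to $1$ almost surely on this event. The Zariski closure of $\supp\nu$ is $G$-invariant, so Lemma \ref{lem:zoom} gives (A2).

\smallskip
\emph{Case (S).} Let $G=\mathrm{PGL}(m+1,\C)$, $\mu=\sum p_i\delta_{g_i}$ and $\mu_n=\mu^{*n}$. Let $\cY$ consist of the hyperplane at infinity $\eta$. For an affine map $g$, $\|Dg^{-1}(\eta)\|$ is the norm of its linear part. Thus (A1), (A3) and (A4) are clear, and (A2) follows as in case (F).

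\smallskip
\emph{Case (G).} Let $(\cdot,\cdot)$ be the Gromov product of $\beta$ based at the identity, and let $\nu_\partial$ be the Patterson--Sullivan measure on $\partial_\infty\Ga$. By \cite{Co,BHM} (see also \cite[Chapter 3]{DKLZ}), for $\zeta\in\partial_\infty\Ga$ and $t\geqslant0$,
$$\frac{d\ga_*\nu_\partial}{d\nu_\partial}(\zeta)\asymp e^{s_0(2(\ga,\zeta)-\beta(\ga))},\qquad
\nu_\partial\{\zeta':(\zeta,\zeta')\geqslant t\}\asymp e^{-s_0t},$$
and $\#\{\beta\leqslant n\}\asymp\#A_n\asymp e^{s_0n}$ if $D$ is large. An element $\ga\in A_n$ with $(\ga,\zeta)\geqslant t$ lies within distance $n-t+O(1)$ of the point at distance $t$ on a ray towards $\zeta$. Therefore
\begin{equation}\label{eq:shadow}
\mu_n\{\ga:(\ga,\zeta)\geqslant t\}\leqslant Ce^{-s_0t}.
\end{equation}
So the density of $\mu_n*\nu_\partial$ with respect to $\nu_\partial$ is at most $C\sum_{t\leqslant n}e^{-s_0t}e^{s_0(2t-n)}\leqslant C$. It is bounded below, as one sees by retaining a single $\ga\in A_n$ close to the ray. This proves (A1).

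Let $f:\partial_\infty\Ga\to\cF$ and $f^-:\partial_\infty\Ga\to\cF^-$ be the boundary maps, so that $\nu=f_*\nu_\partial$. Set $\cY=f^-(\partial_\infty\Ga)$. The Anosov property \cite{GW} says that $f(\zeta')\in\Opp(f^-(\zeta))$ for $\zeta\neq\zeta'$, and that $\|D\ga^{-1}(f^-(\zeta))\|\leqslant Ce^{-c\beta(\ga)}$ as long as $(\ga,\zeta)$ stays bounded. In particular, two cells suffice to cover $\Lambda$. Also $\|\ga\|\leqslant Ce^{C\beta(\ga)}$. Splitting a general $\ga$ as $\ga_1\ga_2$, where $\ga_1$ is at the branching point of the paths to $\ga$ and to $\zeta$, we get
$$\|D\ga^{-1}(f^-(\zeta))\|\leqslant Ce^{-c\beta(\ga)+C(\ga,\zeta)}.$$
Together with \eqref{eq:shadow}, this gives (A3) for small $\tau$.

Any pair $\zeta\ne\zeta'$ is moved into a fixed compact set of distinct pairs by an element of length $(\zeta,\zeta')+O(1)$. Hence $\delta(f(\zeta'),f^-(\zeta))\geqslant ce^{-C(\zeta,\zeta')}$, and (A4) follows.

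Finally, let $E\subset\partial_\infty\Ga$ have positive measure. The measure $\nu_\partial$ is doubling for a visual metric, so $E$ has a density point $\zeta$. Fix $t>0$, take $\ga_j\in A_j$ close to a ray towards $\zeta$, and put $O_j=\{\zeta':(\zeta,\zeta')\geqslant j-t\}$. Then
$$\nu_\partial\big(\ga_j^{-1}(O_j\setminus E)\big)\leqslant Ce^{s_0j}\nu_\partial(O_j\setminus E)\to0.$$
The complement of $\ga_j^{-1}O_j$ is contained in $\{\zeta':(\zeta',\ga_j^{-1})\geqslant t-O(1)\}$, so it has measure at most $Ce^{-s_0t}$. As $t$ is arbitrary, $\sup_j\nu_\partial(\ga_j^{-1}E)=1$, and Lemma \ref{lem:zoom} gives (A2).
\end{proof}

\section{Regularity of admissible measures}\label{sec:regularity}

\subsection{Setup}\label{sec:setup}

Let $\nu$ be admissible for $(\mu_n)$, and let $\cK=\{k\in K:k^{-1}o^-\in\cY\}$. By (A4) and \eqref{eq:proper}, after decreasing $\tau$,
\begin{equation}\label{eq:moment}
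\sup_{k\in\cK}\int(1+|x|)^\tau d\nu_k(x)<\infty.
\end{equation}
For $k\in\cK$ and $g\in G$ with $g^{-1}\cY\subset\cY$, use $G=P^-K$ to write
$$kg=alk',\qquad a\in N,\ l\in L,\ k'\in\cK.$$
Let $\Phi_{k,g}$ be the action of $al$ on $N$. It is unique up to composition on the right with an element of $K\cap L$, which preserves $|\cdot|$. Up to this ambiguity, $\Phi_{k,gg'}=\Phi_{k,g}\circ\Phi_{k',g'}$.

We will draw $g$ according to $\mu_n$ and, independently, $\xi$ according to $\nu$, and set
$$x'=k'\xi,\qquad x=kg\xi=\Phi_{k,g}(x').$$
Given $g$, the point $x'$ has law $\nu_{k'}$. By (A1), the law of $x$ lies between $C_0^{-1}\nu_k$ and $C_0\nu_k$. We write $\mathbb E$ for the expectation.

On $\fn$, the operator $\Ad(al)$ is block triangular with diagonal part $\Ad l$. By the Killing form, it is the transpose of the derivative of $(al)^{-1}$ at $o^-$. Hence
$$\lambda(l^{\pm1})\leqslant\|g\|,\qquad\|\Ad l|_\fn\|\leqslant C\|Dg^{-1}(k^{-1}o^-)\|.$$
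By (A3) and Markov's inequality, there is $b>0$ with the following property. Call $g$ \emph{good} (for $k$ and $n$) if
$$\lambda(l)\leqslant e^{-2bn}\quad\text{and}\quad\|g\|\leqslant e^{n/b},$$
and \emph{bad} otherwise. Then
\begin{equation}\label{eq:bad}
\mu_n\{g\text{ bad}\}\leqslant Ce^{-bn}\qquad(k\in\cK).
\end{equation}

\subsection{The contraction inequality}

Fix $0<p<\min\big(\tau/8,\,b\tau/(4C_0)\big)$. For $R\geqslant1$ and $u$ psh on $N$, define
$$F_R(u)=\sup_{\rho\geqslant R}\,(R/\rho)^p\,\sigma_u(1,\rho).$$
Lemma \ref{lem:center}, applied with the radius $\max(\rho,|x|)$, gives
\begin{equation}\label{eq:growth}
\sigma_u(x,\rho)\leqslant C_1^2F_R(u)\max(1,|x|,\rho/R)^p\qquad(x\in N,\ \rho>0).
\end{equation}

\begin{prop}\label{prop:contraction}
For every $\eps>0$ there are $R$ and $n$ such that, for all $k\in\cK$ and all psh functions $u$ on $N$,
$$\int F_R(u\circ\Phi_{k,g})\,d\mu_n(g)\leqslant\eps F_R(u).$$
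\end{prop}

\begin{proof}
We may assume that $F_R(u)=1$. Let $\eps_1>0$, and take $r,R$ given by Lemma \ref{lem:siu} for $\eps_1$. Increase $R$ so that $\nu_k(D_R)\geqslant1/2$ for all $k\in\cK$. Below, $C$ does not depend on $\eps_1,r,R,n,k,u$, and $o(1)$ tends to $0$ as $n\to\infty$, uniformly in $k$ and $u$.

Put $u'=u\circ\Phi_{k,g}$. If $x'\in D_R$ and $\rho\geqslant R$, Lemmas \ref{lem:center} and \ref{lem:shape} give, for every $t>0$,
\begin{equation}\label{eq:key}
\sigma_{u'}(1,\rho)\leqslant C_1\big(1+\kappa(l)/t\big)\,\sigma_u\big(x,C_1e^t\lambda(l)\rho\big).
\end{equation}
The left-hand side does not involve $\xi$, and for each $g$ the event $\{x'\in D_R\}$ has probability at least $1/2$. So any bound on $F_R(u')$ deduced from \eqref{eq:key} can be averaged over $\xi$, at the cost of a factor $2$.

\smallskip
\emph{Bad elements.} Take $t=1$. Since $\kappa(l)\leqslant2\log\|g\|$, \eqref{eq:key} and \eqref{eq:growth} give
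$$F_R(u')\leqslant C(1+\log\|g\|)\|g\|^p(1+|x|)^p\leqslant C\|g\|^{2p}(1+|x|)^p.$$
By H\"older's inequality, (A3), \eqref{eq:moment} and \eqref{eq:bad},
\begin{align*}
\int_{\rm bad}F_R(u')\,d\mu_n&\leqslant Ce^{-bn/2}\big(\mathbb E\|g\|^{8p}\big)^{1/4}\big(\mathbb E(1+|x|)^{4p}\big)^{1/4}\\
&\leqslant Ce^{-bn/2+2C_0pn/\tau}=o(1).
\end{align*}

\emph{Good elements.} Take $t=bn$. Then $\kappa(l)/t\leqslant2/b^2$, and \eqref{eq:key} becomes
$$\sigma_{u'}(1,\rho)\leqslant C\sigma_u(x,C_1e^{-bn}\rho).$$
Let $\rho_n=re^{bn}/C_1$. For $\rho\leqslant\rho_n$, the right-hand side is at most $C\sigma_u(x,r)$. For $\rho>\rho_n$, \eqref{eq:growth} gives
$$(R/\rho)^p\sigma_{u'}(1,\rho)\leqslant C(R/\rho_n)^p(1+|x|)^p+Ce^{-bpn}.$$
Thus $F_R(u')\leqslant C\sigma_u(x,r)+o(1)(1+|x|)^p$, and
$$\int_{\rm good}F_R(u')\,d\mu_n\leqslant C\int\sigma_u(x,r)\,d\nu_k(x)+o(1).$$
As $\sigma_u(1,R)\leqslant1$, the function $\sigma_u(\cdot,r)$ is at most $\eps_1$ outside a set of $\nu_k$-measure less than $\eps_1$. By \eqref{eq:growth} and \eqref{eq:moment}, its norm in $L^2(\nu_k)$ is at most $C$. So its integral is at most $\eps_1+C\sqrt{\eps_1}$. It remains to choose $\eps_1$ small and then $n$ large.
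\end{proof}

\subsection{Decay of slopes}

If a psh function satisfies $u\leqslant A\log(2+|x|)+O(1)$, then $\sigma_u(1,\cdot)\leqslant A$ by convexity. The next estimate therefore applies to all psh functions of logarithmic growth.

\begin{prop}\label{prop:decay}
There are $C,\alpha>0$ such that for every $k\in\cK$, every psh function $u$ on $N$ with $\sigma_u(1,\cdot)\leqslant1$ and every $r\in(0,1]$,
$$\int\big(M_u(x,r)-u(x)\big)\,d\nu_k(x)\leqslant Cr^\alpha.$$
\end{prop}

\begin{proof}
Take $R$ and $n$ given by Proposition \ref{prop:contraction} for $\eps=1/(2C_0)$. Let $H=\int\|g\|^\tau d\mu_n\geqslant1$. We use the notation of \S\ref{sec:setup}, but now $g$ has law $\mu_n^{*j}$. Since $F_R(u)\leqslant1$, iteration of Proposition \ref{prop:contraction} and of (A1) gives, for $u'=u\circ\Phi_{k,g}$,
$$\mathbb E\,F_R(u')\leqslant(2C_0)^{-j},\qquad\int\sigma_u(\cdot,r)\,d\nu_k\leqslant C_0^j\,\mathbb E\,\sigma_u(x,r).$$
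If $er\|g\|\leqslant1$, then the second inequality of Lemma \ref{lem:shape} with $t=1$, followed by \eqref{eq:growth}, yields
$$\sigma_u(x,r)\leqslant(1+2|\log r|)\,\sigma_{u'}(x',1)\leqslant C(1+|\log r|)F_R(u')(1+|x'|)^p.$$
Given $g$, the last factor has bounded expectation by \eqref{eq:moment}. The event $\{er\|g\|>1\}$ has probability at most $(er)^\tau H^j$, and on it we use the bound $\sigma_u\leqslant C_1$ from Lemma \ref{lem:center}. Altogether,
$$\int\sigma_u(\cdot,r)\,d\nu_k\leqslant C(1+|\log r|)2^{-j}+C(C_0H)^jr^\tau.$$
For $j=\lfloor\tau|\log r|/(2\log(C_0H))\rfloor$, this is at most $Cr^\alpha$. We conclude using $M_u(x,r)-u(x)=\int_0^r\sigma_u(x,t)\,dt/t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

We prove \eqref{eq:holder} for every admissible measure; this suffices by Proposition \ref{prop:admissible}. Cover $\supp\nu$ by finitely many sets $k^{-1}\Omega$, with $k\in\cK$ and $\Omega\subset N$ compact. Fix one of them. Given $\omega$-psh functions $v,v'$, the functions
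$$u(x)=v(k^{-1}x)+\log\|xv_0\|,\qquad u'(x)=v'(k^{-1}x)+\log\|xv_0\|$$
are psh on $N$, and their slopes at $1$ are bounded independently of $v,v'$. By the sub-mean value inequality, for $x\in\Omega$ and $r\leqslant1$,
$$u(x)-u'(x)\leqslant\frac1{\operatorname{vol}D_r}\int_{xD_r}|u-u'|+M_{u'}(x,r)-u'(x).$$
The first term on the right is at most $Cr^{-A}\|v-v'\|_{L^1}$. Exchange $u$ and $u'$, apply Proposition \ref{prop:decay} and sum over the cover:
$$\int|v-v'|\,d\nu\leqslant Cr^{-A}\|v-v'\|_{L^1}+Cr^\alpha.$$
Optimizing over $r\in(0,1]$ gives \eqref{eq:holder}. By \eqref{eq:moderate}, pluripolar sets have measure zero. This proves the theorem.

A Zariski dense proximal subgroup carries a probability measure as in (F), and the stationary measure is supported on the limit set. An Anosov limit set or a self-affine set which lies in no proper subvariety supports a measure of class (G) or (S). Since proper subvarieties are pluripolar, Part 1 of the corollary follows. Part 2 is \eqref{eq:moderate} applied to a fixed positive multiple of $\frac1d\log|s|$. \qed

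\section{Equidistribution of currents}\label{sec:equi}

\subsection{Setup}

In this section $P=B$, so that $L$ is a maximal torus. Let $N^+$ be the unipotent radical of $B$ and $\fn^+$ its Lie algebra. If $\lambda(l)\leqslant1$, then $\|\Ad l^{-1}|_{\fn^+}\|\leqslant\lambda(l)$.

We now let $m$ denote the dimension of $Y$, and $\omega$ the $K$-invariant Fubini--Study form of an equivariant projective embedding of $Y$. Let $T,T'$ be cohomologous positive closed currents on $Y$ of bidimension $(q,q)$ and of mass $1$. If $q=m$ they coincide, so assume $q<m$. For $h\in G$ put
$$E(h)=\dist(h^*T,h^*T').$$
Masses are cohomological, hence $G$-invariant, and so $E$ is bounded. An element $h'$ distorts $C^2$-norms polynomially in $\|h'\|$. Therefore
\begin{equation}\label{eq:right}
E(hh')\leqslant C\|h'\|^AE(h).
\end{equation}
All constants below are independent of $T$ and $T'$.

\subsection{Averaging with respect to the Haar measure}

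Let $s_1\geqslant\dots\geqslant s_m$ be the singular values of the complex derivative of $h\in G$ at $y\in Y$. Set $J_q(h,y)=s_1\cdots s_q$ and $J_0=1$. The next lemma plays the role of the estimates of Harvey--Lawson type in \cite[Chapter 7]{DKLZ}.

\begin{lem}\label{lem:jacobian}
If $l\in L$ and $\lambda(l)\leqslant1$, then $\int_YJ_q(l^{-1},y)J_{q+1}(l^{-1},y)\,\omega^m\leqslant C\lambda(l)^c$.
\end{lem}

\begin{proof}
Write $h=l^{-1}$. The measure $J_i^2\omega^m$ is comparable to $h^*\omega^i\wedge\omega^{m-i}$, so it has bounded mass. Let $Z$ be the union of the $N^+$-orbits in $Y$ of dimension less than $m-q$. It is a subvariety of dimension at most $m-q-1$. Let $Z_\eps$ be its $\eps$-neighborhood.

The form $h^*\omega^q$ is positive and closed, of bidimension $(m-q,m-q)$. By Lelong's monotonicity formula, its mass in a ball of radius $\eps$ is at most $C\eps^{2(m-q)}$. As $Z_\eps$ is covered by $O(\eps^{-2(m-q-1)})$ such balls, $\int_{Z_\eps}J_q^2\omega^m\leqslant C\eps^2$. By the Cauchy--Schwarz inequality, $Z_\eps$ contributes at most $C\eps$ to the integral.

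Let $\theta(y)$ be the $(m-q)$-th singular value of the map $\fn^+\to T_yY$, $X\mapsto X\cdot y$. This is a continuous semi-algebraic function which vanishes exactly on $Z$. By the {\L}ojasiewicz inequality, $\theta\geqslant c\eps^A$ outside $Z_\eps$. Since
$$Dh(y)(X\cdot y)=(\Ad h\,X)\cdot hy,$$
the derivative of $h$ has norm at most $C\lambda(l)/\theta(y)$ on a subspace of $T_yY$ of dimension $m-q$. By the min-max principle, $s_{q+1}\leqslant C\lambda(l)\eps^{-A}$ outside $Z_\eps$. As $J_qJ_{q+1}=s_{q+1}J_q^2$, the whole integral is at most $C\eps+C\lambda(l)\eps^{-A}$. Take $\eps=\lambda(l)^{1/(A+1)}$.
\end{proof}

\begin{lem}\label{lem:haar}
If $\lambda(l)\leqslant1$, then $\int_{D_1}E(xzl)\,dz\leqslant C\lambda(l)^c$ for every $x\in N$.
\end{lem}

\begin{proof}
Replacing $T,T'$ with $x^*T,x^*T'$, we may assume that $x=1$. Let $\Omega_B$ be a compact neighborhood of the identity in $B$. For $h'\in\Omega_B$, the conjugate $l^{-1}h'l$ stays in a fixed compact set. By \eqref{eq:right}, $E(zl)\leqslant CE(zh'l)$. So it suffices to bound $\int_\Omega E(hl)\,dh$ for the compact neighborhood $\Omega=D_1\Omega_B$ of the identity in $G$.

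Write $T-T'=dU$, where $U=d^*\mathcal G(T-T')$ and $\mathcal G$ is the Green operator of the Hodge Laplacian. The kernel of $d^*\mathcal G$ is integrable, so $\|U\|_{L^1}\leqslant C$. If $\varphi$ is a $(q,q)$-form, then $d\varphi$ has components of bidegrees $(q+1,q)$ and $(q,q+1)$. Hence, for $h\in\Omega$ and $\|\varphi\|_{C^2}\leqslant1$,
\begin{align*}
|\langle(hl)^*(T-T'),\varphi\rangle|&=\Big|\int_YU\wedge(l^{-1}h^{-1})^*d\varphi\Big|\\
&\leqslant C\int_Y|U(y)|\,(J_qJ_{q+1})(l^{-1},h^{-1}y)\,\omega^m(y).
\end{align*}
The right-hand side bounds $E(hl)$. For each $y$, the image of the Haar measure on $\Omega$ under $h\mapsto h^{-1}y$ has uniformly bounded density. We conclude by Fubini's theorem and Lemma \ref{lem:jacobian}.
\end{proof}

\subsection{Averaging with respect to an admissible measure}

\begin{lem}\label{lem:dsh}
For each $l\in L$ there is a smooth psh function $u$ on $N$ such that $x\mapsto E(xl)+u(x)$ is psh and $\sigma_u(1,\cdot)\leqslant C$, with $C$ independent of $l$.
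\end{lem}

\begin{proof}
Let $\pi$ and $\pr$ be the projections of $N\times Y$ to $N$ and $Y$, and let $\Psi(x,y)=(xl)^{-1}y$. For a real smooth $(q,q)$-form $\varphi$ with $\|\varphi\|_{C^2}\leqslant1$, consider the smooth function
$$f_\varphi(x)=\langle(xl)^*(T-T'),\varphi\rangle,\qquad f_\varphi=\pi_*\big(\pr^*(T-T')\wedge\Psi^*\varphi\big).$$
There is a constant $C_2$ such that the forms $C_2\omega^{q+1}\pm dd^c\varphi$ are positive. Since $T,T'$ are positive and closed,
$$dd^cf_\varphi+C_2\Theta\geqslant0,\qquad\text{where}\quad\Theta=\pi_*\big(\pr^*(T+T')\wedge\Psi^*\omega^{q+1}\big)\geqslant0.$$

A potential of $\Theta$ is given by the usual Aubin--Mabuchi formula. Let $\chi(x,y)=\log(\|(xl)^{-1}\tilde y\|/\|\tilde y\|)$, where $\tilde y$ is a vector representing $y$. Then $\Psi^*\omega=\pr^*\omega+dd^c\chi$. Also $(T+T')\wedge\omega^{q+1}=0$ for degree reasons. Thus $C_2\Theta=dd^cu$, with
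$$u(x)=C_2\sum_{i=0}^q\int_Y\chi(x,\cdot)\,(T+T')\wedge\Psi(x,\cdot)^*\omega^i\wedge\omega^{q-i}.$$
Each of the positive measures in this sum has mass $2$. Hence
$$u(x)\leqslant C\log(2+|x|)+C\log\|l\|,$$
which bounds the slope of $u$ independently of $l$. Finally, $E(xl)+u(x)$ is continuous and is the supremum of the psh functions $f_\varphi+u$. So it is psh.
\end{proof}

\begin{prop}\label{prop:average}
Let $\nu$ be admissible on $G/B$ and $k\in\cK$. If $\lambda(l)\leqslant1$, then $\int E(xl)\,d\nu_k(x)\leqslant C\lambda(l)^c$.
\end{prop}

\begin{proof}
The sub-mean value inequality for the psh function of Lemma \ref{lem:dsh} gives, for $r\leqslant1$,
$$E(xl)\leqslant\frac1{\operatorname{vol}D_r}\int_{D_r}E(xzl)\,dz+M_u(x,r)-u(x).$$
By Lemma \ref{lem:haar} and Proposition \ref{prop:decay}, the $\nu_k$-integral of the right-hand side is at most $Cr^{-A}\lambda(l)^c+Cr^\alpha$. Take $r=\lambda(l)^{c/(2A)}$.
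\end{proof}

\subsection{Proof of Theorem \ref{thm:equi}}

We first show that, for every admissible measure on $G/B$,
\begin{equation}\label{eq:pullback}
\int\dist(g^*T,g^*T')\,d\mu_n(g)\leqslant Ce^{-cn}.
\end{equation}
Fix $k\in\cK$. Replacing $T,T'$ with $k_*T,k_*T'$, we have to bound $\int E(kg)\,d\mu_n(g)$. Bad elements contribute $O(e^{-bn})$ by \eqref{eq:bad}.

For good $g$, we have $\lambda(l^{\pm1})\leqslant e^{n/b}$. Among the elements $l$ of the torus $L$ which arise from good $g$, we can therefore choose $O(n^{\dim L})$ elements $l_i$ such that each of the others is of the form $l_it$, with $t$ in a fixed compact set. In the notation of \S\ref{sec:setup}, $x=a\,lx'l^{-1}$, so that
$$kg=x\,l\,(x')^{-1}k'.$$
Fix $R$ such that $\nu_{k'}(D_R)\geqslant1/2$ for all $k'\in\cK$. If $x'\in D_R$, then \eqref{eq:right} gives $E(kg)\leqslant C\sum_iE(xl_i)$. Average over $\xi$ and then over $g$. By (A1) and Proposition \ref{prop:average},
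$$\int_{\rm good}E(kg)\,d\mu_n\leqslant C\sum_i\int E(xl_i)\,d\nu_k(x)\leqslant Cn^{\dim L}e^{-2bcn}.$$
This proves \eqref{eq:pullback}.

In case (G), the measures $\mu_n$ are symmetric, so \eqref{eq:pullback} is \eqref{eq:sync}. In case (F), we apply \eqref{eq:pullback} to the image of $\mu$ under inversion, which also satisfies the assumptions of (F) since $P=B$.

Note that $g_*\Sigma_T(\xi)=\Sigma_T(g\xi)$. In case (F), the current $T_\nu$ is therefore stationary. Taking $T'=T_\nu$ in \eqref{eq:sync} gives the stated convergence, and uniqueness follows. In case (G), take $T'=\Sigma_T(\xi)$ and sum over the annuli, using $\#A_n\leqslant Ce^{s_0n}$. \qed

\section{Intersection of Gibbs currents}\label{sec:wedge}

\subsection{Super-potentials}

We recall the definitions of Dinh and Sibony \cite[\S3]{DS10}. Let $T$ be a positive closed current of bidimension $(q,q)$, and let $\alpha_T$ be a smooth closed form in its class. The \emph{super-potential} of $T$ is defined by
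$$\cU_T(dd^c\varphi)=\langle T-\alpha_T,\varphi\rangle$$
for smooth $(q,q)$-forms $\varphi$. It is \emph{H\"older continuous} if it extends to the differences $S^+-S^-$ of cohomologous positive closed $(q+1,q+1)$-currents, and the extension is H\"older continuous for $\dist$ as long as the masses $\|S^\pm\|$ stay bounded. For measures, this is equivalent to \eqref{eq:holder}, see \cite[\S3]{DN}.

If $\cU_T$ is H\"older continuous and $S$ is any positive closed current, their wedge product is defined by
$$\langle T\wedge S,\varphi\rangle=\langle\alpha_T\wedge S,\varphi\rangle+\cU_T(S\wedge dd^c\varphi).$$
It is linear and continuous in $S$, and it is the usual product when $S$ is smooth. If $S$ also has a H\"older continuous super-potential, then so does $T\wedge S$ \cite[\S\S3.3--3.4]{DS10}. On $Y$, any $S$ is a limit of smooth positive closed forms, obtained by convolution on $G$. So $T\wedge S$ is positive, and it agrees with the Bedford--Taylor product when $T$ has bidegree $(1,1)$.

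\subsection{Proof of Theorem \ref{thm:wedge}}

Let $\nu$ be of class (F) or (G), and let $T_w=\int[Y_w(\xi)]\,d\nu(\xi)$, of bidimension $(q,q)$. Take a $B$-equivariant Bott--Samelson resolution $\tilde Y_w$ of $Y_w(o)$. The smooth projective variety $I=G\times_B\tilde Y_w$ has $G$-equivariant maps $\pi_1:I\to G/B$ and $\pi_2:I\to Y$. Both are submersions, since their targets are homogeneous, and $T_w=\pi_{2*}\pi_1^*\nu$.

The operator $\cR=\pi_{1*}\pi_2^*$ commutes with $dd^c$. It sends positive closed $(q+1,q+1)$-currents on $Y$ to positive closed $(1,1)$-currents on $G/B$. It acts linearly on cohomology, so it increases masses by at most a constant factor. It is Lipschitz for $\dist$, because its transpose $\pi_{2*}\pi_1^*$ is bounded on $C^2$ forms. Normalize the super-potentials using $\alpha_{T_w}=\pi_{2*}\pi_1^*\alpha_\nu$. Then
$$\cU_{T_w}(dd^c\varphi)=\langle\nu-\alpha_\nu,\cR\varphi\rangle=\cU_\nu(\cR\,dd^c\varphi).$$
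Thus $\cU_{T_w}=\cU_\nu\circ\cR$, which is H\"older continuous by Theorem \ref{thm:main}. The assertions on existence, continuity and regularity of the products follow.

It remains to compute $T_w\wedge[Z]$. By Kleiman's theorem \cite{Kl}, there is a dense Zariski open set $O\subset G/B$ such that, for $\xi\in O$, the intersection $Y_w(\xi)\cap Z$ is proper and generically transverse. After shrinking $O$, the current $[Y_w(\xi)\cap Z]$ depends continuously on $\xi\in O$. By (A2), $\nu(O)=1$.

Let $\rho_i$ be smooth probability measures on $G$ whose supports shrink to the identity. The smooth forms $S_i=\int[hZ]\,d\rho_i(h)$ converge to $[Z]$. For $\xi\in O$,
$$[Y_w(\xi)]\wedge S_i=\int h_*[Y_w(h^{-1}\xi)\cap Z]\,d\rho_i(h)\longrightarrow[Y_w(\xi)\cap Z].$$
All these currents have the same mass. By dominated convergence and continuity of the wedge product,
$$T_w\wedge[Z]=\lim_iT_w\wedge S_i=\int[Y_w(\xi)\cap Z]\,d\nu(\xi).$$
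Being linear and continuous, the map $S\mapsto T_w\wedge S$ commutes with integration of bounded families of positive closed currents. The formula for $j$ factors follows by induction. \qed

\section{Examples}\label{sec:examples}

\begin{example}
Let $\Ga<\mathrm{SL}(3,\mathbb R)$ be a Hitchin surface group. Its limit set in $\P^2$ is a strictly convex $C^1$ curve in the real projective plane. Either this curve is a conic, or $\Ga$ is Zariski dense \cite{Be}. By Corollary \ref{cor:main}, the curve is pluripolar in the complex projective plane if and only if it is a conic. Note that every blow-up of this curve is a line, so the regularity cannot be read off from its shape in small round balls.
\end{example}

\begin{example}
Zariski dense Anosov--Schottky groups generated by high powers of loxodromic elements have limit sets which are Cantor sets of arbitrarily small Hausdorff dimension. Their Gibbs measures are nevertheless Monge--Amp\`ere measures with H\"older continuous potentials.
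\end{example}

\begin{example}
Let $Y=G/B$. Let $\nu$ and $\check\nu$ be the stationary measures of a random walk as in (F) and of its inverse, and let $w,w^\vee$ index dual Schubert classes. For opposite flags $\xi,\check\xi$, the varieties $Y_w(\xi)$ and $Y_{w^\vee}(\check\xi)$ meet at a single point. This point is fixed by every loxodromic element with attracting flag $\xi$ and repelling flag $\check\xi$, and its unstable dimension is $\dim Y_w$. By Theorem \ref{thm:wedge}, its law under $\nu\otimes\check\nu$ is the wedge product of a forward and a backward Gibbs current, as is the equilibrium measure of a H\'enon map. This law is again a Monge--Amp\`ere measure with H\"older continuous potential.
\end{example}

\begin{example}
The assumption on the limit set in (G) cannot be dropped. For a convex-cocompact Kleinian group acting diagonally on $\P^1\times\P^1$, the limit set lies in the diagonal, so it is pluripolar. The current of integration on the diagonal is invariant, and Theorem \ref{thm:equi} fails for it.
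\end{example}

\end{document}
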